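\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\newcommand{\dd}{\textup{d}}
\newcommand{\Var}{\operatorname{Var}}

\title{Cover times of many diffusive searchers\\ in two dimensions are Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cover time of $N$ random searchers is the first time at which every point of a domain has been within a detection radius $r$ of one of them. Prior work has suggested that its distribution is an extreme value law, obtained by rescaling the law for one searcher. In this paper, we find its limiting distribution for diffusive search in two dimensions. On the square torus, we prove that the cover time is asymptotically Gaussian, with explicit centering and variance, throughout the range $\ln(1/r)\ll N$, $\ln N\ll 1/r$. This range includes the whole crossover from $1/N$ decay to $1/\ln N$ decay. We prove the same law on any closed surface when $N=O(\ln^2(1/r))$ and the mean occupation density has a single nondegenerate minimum. In particular, the cover time of even one searcher is Gaussian if its stationary density has such a minimum away from the starting point. For pure diffusion with $N=O(\ln(1/r))$ we prove tightness on every closed surface, and for fixed $r$ on the torus we find an explicit non-Gaussian limit.
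\end{abstract}

\section{Introduction}

If a team of random searchers must inspect every part of a region, how predictable is the moment at which it finishes? That moment is the \emph{cover time}. It is the natural measure of efficiency for exhaustive tasks such as foraging, immune surveillance and robotic cleaning \cite{CBV}, many of which take place on a surface.

Let $X_1,\dots,X_N$ be independent copies of a diffusion on a closed surface $M$, all started at $x_0$. If each searcher detects everything within distance $r$, the cover time is
\begin{align*}
\sigma_N:=\inf\Big\{t>0:M\subseteq\bigcup_{n=1}^N\bigcup_{s\le t}B(X_n(s),r)\Big\}.
\end{align*}
We choose units in which the diffusivity is $1/2$, and we write $L:=\ln(1/r)$.

The case of one Brownian searcher has a long history. Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} found the leading order of $\sigma_1$ as $r\to0$, and Belius and Kistler \cite{BK} found the second order on the torus. On the sphere, Belius, Rosen and Zeitouni \cite{BRZ} proved that
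\begin{align}\label{single}
\pi\sigma_1/|M|=2L^2-L\ln L+O_{\P}(L),
\end{align}
where $|M|$ is the area and $O_\P(L)$ denotes $L$ times a tight family of random variables. Limit laws on the flat torus were obtained very recently by Dembo, Rosen and Zeitouni \cite{DRZ} and, for the lattice walk, by Zhou \cite{Zhou}. On lattices of dimension three and higher the limit is Gumbel \cite{Belius}.

Much less is known for several searchers. The physics literature has proposed a universal Gumbel law for non-compact search, together with the rule \cite{CBV,Dong}
\begin{align}\label{rescale}
\sigma_N\approx\sigma_1/N\quad\text{in distribution}.
\end{align}
Kim and Lawley \cite{KL} showed that \eqref{rescale} fails as $N\to\infty$ with $r$ fixed. There $\sigma_N\sim(l-r)^2/(2\ln N)$, where $l$ is the distance to the farthest point. They asked how the small $r$ regime gives way to the large $N$ regime. On the lattice torus, the order of magnitude of $\sigma_N$ is known across this transition \cite{RSS}. To our knowledge, the limiting distribution for many searchers released from one point has been found only in one dimension \cite{MSS}.

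In this paper, we find this distribution in two dimensions. Let $p_s$ be the transition density of a searcher and define
\begin{align*}
w(t):=\min_{x\in M}\int_0^tp_s(x_0,x)\,\dd s,\qquad L_N:=L-\ln\ln(e+N/L^2),\qquad R:=\min\{N/L,\,L_N\}.
\end{align*}
For Brownian searchers on $\mathbb{R}^2/\mathbb{Z}^2$, we prove that if $r\to0$, $N/L\to\infty$ and $r\ln N\to0$, then
\begin{align}\label{main0}
\frac{\pi N\,w(\sigma_N)-2L_N^2+L_N\ln L_N+2L_N\ln R}{L_N\sqrt{2\ln R}}\ \Rightarrow\ \zeta,
\end{align}
where $\zeta$ is standard normal. The function $w$ is explicit and increasing, and \eqref{main0} implies that $\sigma_N$ itself is asymptotically normal. For instance, if $L\ll N\le(L/\ln L)^2$, then
\begin{align}\label{explicit}
\frac{\pi N\sigma_N-2L^2+L\ln L-\frac{\ln2}{2}N+2L\ln(N/L)}{L\sqrt{2\ln(N/L)}}\ \Rightarrow\ \zeta.
\end{align}

The same mechanism governs a diffusion with drift on any closed surface. Suppose its stationary density has a unique, nondegenerate minimum $p_*$, located away from $x_0$. We prove that for $N=O(L)$, and in particular for a single searcher,
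\begin{align}\label{main0drift}
\frac{\pi p_*N\sigma_N-2L^2+3L\ln L}{L\sqrt{2\ln L}}\ \Rightarrow\ \zeta.
\end{align}

Three features of these formulas stand out. First, a cover time is a maximum of hitting times, yet its limit is not an extreme value law. Second, they locate the breakdown of \eqref{rescale}. We show that $N\sigma_N$ obeys \eqref{single} for Brownian searchers on every closed surface as long as $N=O(L)$, whereas by \eqref{explicit} it leaves that window once $N\gg L$. This happens long before the leading order changes, at $N\asymp L^2$. Third, \eqref{main0drift} shows that the much studied behavior \eqref{single} is exceptional. An arbitrarily weak drift can triple the second-order term and widen the fluctuations by an unbounded factor.

The reason for the Gaussian law is as follows. The last points to be covered lie in a shrinking disc around the minimum of the mean occupation density. Inside that disc, the covering problem contributes only tight fluctuations. The number of visits to the disc, however, collects independent noise from every scale between its radius and the scale of the search, and this noise dominates.

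The one deep input is the theorem \eqref{single} of \cite{BRZ} for the sphere. We transfer it with the soft local times of Popov and Teixeira \cite{PT}, which were first applied to cover times in \cite{CGPV}. We also borrow a standard device from branching random walks, namely deducing tail bounds from the independence of many small regions.

Section~\ref{math} proves a general theorem under assumptions on the mean occupation density. Section~\ref{examples} checks these assumptions in several examples and treats a fixed detection radius. Section~\ref{disc} discusses what remains open.

\section{General mathematical analysis}\label{math}

\subsection{Setup and main theorem}

Let $M$ be a compact, connected, smooth Riemannian surface without boundary, with distance $d$ and area $\dd x$. The searchers have generator
\[
\mathcal{A}=\tfrac12\Delta+b\cdot\nabla,
\]
where $b$ is a smooth vector field. Every smooth elliptic diffusion on $M$ has this form for a suitable metric, so space-dependent and anisotropic diffusivities are included. Let $p_s(x,y)$ and $p_\infty(y)$ be the transition and stationary densities. The mean occupation density of the team is
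\[
u_s(x):=N\int_0^sp_{s'}(x_0,x)\,\dd s'.
\]

Fix $M$, $b$ and $x_0$, and consider a sequence of triples $(r,N,t)$. Limits are taken along this sequence, and $c,C$ denote positive constants that are uniform along it. Suppose that for each triple we are given a point $x_*\in M$ and a length $\rho$, and put
\[
\Lambda:=\ln(\rho/r),\qquad\lambda:=\rho\sqrt\Lambda,\qquad\ell:=\min\{t,1\},\qquad u_*:=u_t(x_*).
\]
We assume that
\begin{align}\label{A0}
\Lambda\to\infty,\quad u_*\asymp\Lambda^2,\quad\rho\le C\ell,\quad c\ell\le\lambda\le Ct,\quad\text{and }\lambda\le C\text{ unless }b=0.
\end{align}
We assume that $u_t$ has a well of width $\lambda$ at $x_*$,
\begin{align}
u_t(x)&\ge u_*\cosh\big(c\,d(x,x_*)/\lambda\big)-C\Lambda&&\text{for all }x,\label{A1}\\
u_t(x)&\le u_*\big(1+C\,d(x,x_*)^2/\lambda^2\big)+C\Lambda&&\text{if }d(x,x_*)\le c\ell.\label{A2}
\end{align}
Finally, we assume that
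\begin{align}
\partial_s\ln u_s(x)&\le C/\lambda^2&&\text{if }x\ne x_0,\ t/2\le s\le t,\label{A3}\\
u_{t-\tau}(x)&\le Ce^{-c\tau/t^2}u_t(x)&&\text{if }0\le\tau\le t\le1,\ d(x,x_*)\le c\ell.\label{A4}
\end{align}

These assumptions concern only the heat kernel. The length $\rho$ is the distance from $x_*$ over which $u_t$ rises by an amount of order $\Lambda$, which is the width of the window in \eqref{single}. Assumption \eqref{A4} is automatic unless $t$ is small. Define
\[
h(\Lambda):=(2\Lambda^2-\Lambda\ln\Lambda)/\pi.
\]

\begin{theorem}\label{main}
Assume \eqref{A0}--\eqref{A4}.
\begin{itemize}
\item[(a)] If $\ell/\rho\to\infty$ and
\[
\frac{u_*-h(\Lambda)}{\frac2\pi\Lambda\sqrt{\ln(\ell/\rho)}}\to z\in\mathbb{R},
\]
then $\P(\sigma_N\le t)\to\P(\zeta\le z)$.
\item[(b)] If $\ell/\rho$ is bounded, then $\P(\sigma_N\le t)$ tends to $1$ if $(u_*-h(\Lambda))/\Lambda\to\infty$, and to $0$ if $(u_*-h(\Lambda))/\Lambda\to-\infty$.
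\end{itemize}
\end{theorem}

Multiplying $\rho$ by a constant changes $h(\Lambda)$ by $O(\Lambda)$ and affects neither the assumptions nor the conclusions. We may therefore suppose that $\rho/\ell$ is below any given constant, and likewise $\rho^2\Lambda$ if $b\neq0$.

\subsection{Reduction to small discs}

We now state the five lemmas behind Theorem~\ref{main}. The first three do not use \eqref{A0}--\eqref{A4}, except where indicated.

Let $\mu$ be a finite signed measure such that $|\mu|$ has a bounded logarithmic potential. Write $A_s(\mu)$ for the associated continuous additive functional, summed over the searchers. Thus $A_s(f\,\dd x)=\sum_n\int_0^sf(X_n(s'))\,\dd s'$, measures on circles give integrals against local time, and $\E A_s(\mu)=\int u_s\,\dd\mu$. Put
\[
\|\mu\|:=|\mu|(M)+\sup_{x\in M,\ 0<\alpha\le1}\Big|\int\ln_+\frac{\alpha}{d(x,y)}\,\mu(\dd y)\Big|.
\]

\begin{lemma}\label{var}
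We have $\Var A_s(\mu)\le C\|\mu\|\int u_s\,\dd|\mu|$. If \eqref{A4} holds, $s=t$, and $\mu$ is supported within distance $c\ell$ of $x_*$, then $\|\mu\|$ may be replaced by $\sup_x\int(1+\ln_+(\ell/d(x,y)))\,|\mu|(\dd y)$.
\end{lemma}

Fix a finite atlas of isothermal charts. A \emph{disc} $B$ of radius $\delta$ is a small Euclidean disc of radius $\delta$ lying well inside one of these charts. We identify it with the unit disc by a translation and a dilation. After a time change, a searcher in $B$ is a planar diffusion with generator $\frac12\Delta+\beta\cdot\nabla$, where
\begin{align}\label{beta}
\beta_0:=\beta(0)=O(\delta),\qquad\beta-\beta_0=O(\delta^2)\ \text{ in every }C^n\text{ norm}.
\end{align}
If $b=0$, then $\beta=0$. The measures $\mathcal{A}f\,\dd x$ and $|\nabla f|^2\dd x$ may be computed in these coordinates.

The \emph{inner}, \emph{middle} and \emph{outer} circles have radii $\frac12$, $\frac34$ and $1$, and the \emph{core} is the closed disc of radius $\frac14$. A searcher starts \emph{waiting} when it is first outside the open disc $B$. When a waiting searcher hits the middle circle, it begins a \emph{visit}. The visit ends at the outer circle, where waiting resumes. If a visit reaches the inner circle, its remainder is called an \emph{excursion}. Let $n_B(s)$ be the number of searchers in $B$ at time $s$. Let $\bar u_B(s)$ be the larger of the averages of $u_s$ over $B$ and over $\partial B$.

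\begin{lemma}\label{slt}
For each disc $B$ there are a finite measure $\nu_B$ on excursions and probability measures $\mu_\theta$ on the outer circle, indexed by the points $\theta$ of the inner circle. The densities of $\mu_\theta$ and their $\theta$-derivatives are bounded by $C$. For each $s>0$, the searchers can be coupled with a Poisson process $\eta_B$ of intensity $\nu_B\otimes\dd v$, $v>0$, and a random function $G$ such that the following hold.
\begin{itemize}
\item[(i)] The excursions of the visits begun by time $s$ are exactly the paths $\omega$ for which $(\omega,v)\in\eta_B$ for some $v\le G(\omega(0))$.
\item[(ii)] $G(\theta)=A_s(\mu_\theta)+\mathcal{E}(\theta)-\mathcal{E}'(\theta)$, where $\E\max_\theta\mathcal{E}(\theta)^2\le C\bar u_B(s)$ and $0\le\mathcal{E}'\le Cn_B(s)$.
\end{itemize}
For disjoint discs the couplings can be made simultaneously, with independent $\eta_B$. If $b=0$, then $\nu_B$ is a measure $\nu$ that depends on neither $B$ nor $M$.
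\end{lemma}

We control maxima over $\theta$ by the inequality $\max f^2\le C\int(f^2+(f')^2)\,\dd\theta$. Since $\partial_\theta\mu_\theta$ has total mass zero, $\|\partial_\theta\mu_\theta\|\le C$. Lemma~\ref{var} therefore gives, for any nonnegative $\mu$,
\begin{align}\label{sup}
\E\max_\theta\big|A_s(\mu_\theta-\mu)-\E A_s(\mu_\theta-\mu)\big|^2\le C\Big(1+\max_\theta\|\mu_\theta-\mu\|\Big)\Big(\bar u_B(s)+\int u_s\,\dd\mu\Big).
\end{align}
Here $\|\mu_\theta\|\le C\ln(1/\delta)$. If $\mu$ is the uniform probability measure on a circle of radius comparable to $\delta$, within distance $k\delta$ of $B$ for some $k\ge1$, then $\|\mu_\theta-\mu\|\le C\ln(1+k)$. This follows from $|\ln_+(\alpha/d)-\ln_+(\alpha/d')|\le|\ln(d/d')|$.

Let $T_B(\eps)$ be the least $v$ such that the paths of $\eta_B$ with height at most $v$ pass within distance $\eps$ of every point of the core, in unit disc coordinates. There is a constant $C_0$ such that, when $r/\delta$ is small,
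\begin{align}
x_0\notin B\text{ and the core is covered at time }s\ &\Longrightarrow\ T_B(C_0r/\delta)\le\max G,\label{up}\\
T_B(r/(C_0\delta))\le\min G\ &\Longrightarrow\ \text{the visits begun by time $s$ cover the core}.\label{down}
\end{align}
In \eqref{down}, the visits are run to their ends.

\begin{lemma}\label{thr}
There is $c_0>0$ with the following property. If $\Lambda$ is large and $B$ is a disc of radius $\delta$, with $b=0$ or $\delta^2\Lambda\le c_0$, then for all $a\ge1$,
\[
\P\big(T_B(e^{-\Lambda})>h(\Lambda)+a\Lambda\big)\le Ca^{-3/2},\qquad\P\big(T_B(e^{-\Lambda})>h(\Lambda)-C\Lambda\big)\ge c.
\]
\end{lemma}

Now assume \eqref{A0}--\eqref{A4}. For discs of radius $\rho$ and for $t/2\le s\le t$, we have
\begin{align}\label{harnack}
\bar u_B(s)\le C\inf_Bu_s,\qquad\E n_B(s)\le C\bar u_B(s)/\Lambda,\qquad t\ge c\rho^2\Lambda.
\end{align}
Indeed, $\mathcal{A}^*u_s=\partial_su_s-N\delta_{x_0}\le C\lambda^{-2}u_s$ by \eqref{A3}, so $u_s$ is a positive supersolution. The first bound is the weak Harnack inequality, and it follows from the Riesz representation in the disc of twice the radius. The other two follow by integrating $\partial_su_s\le C\lambda^{-2}u_s$ over $B$ and over $M$.

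\begin{lemma}\label{late}
Let $B$ have radius $\rho$ and let $1\le\kappa\le t/(2\rho^2)$. The probability that the visits begun by time $t-\kappa\rho^2$ cover the core, but the core is not covered at time $t$, is at most $C\bar u_B(t)\Lambda^{-2}e^{-c\kappa}$.
\end{lemma}

Let $B_*$ be a disc of radius $\rho$ centered at $x_*$. Let $\mu_*$ be the uniform probability measure on its boundary, and put $A_*:=A_t(\mu_*)$.

\begin{lemma}\label{clt}
We have $\E A_*=u_*+O(\Lambda)$ and $\Var A_*\le C\Lambda^2\ln(\ell/\rho)$. If $\ell/\rho\to\infty$, then $(A_*-u_*)/\sqrt{\frac2\pi u_*\ln(\ell/\rho)}\Rightarrow\zeta$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that the single variable $A_*$ decides whether $M$ is covered. Precisely,
\begin{align}
\lim_{a\to\infty}\limsup\ \P\big(\sigma_N\le t,\ A_*\le h(\Lambda)-a\Lambda\big)&=0,\label{goal1}\\
\lim_{a\to\infty}\limsup\ \P\big(\sigma_N>t,\ A_*\ge h(\Lambda)+a\Lambda\big)&=0.\label{goal2}
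\end{align}
Both parts of the theorem then follow from Lemma~\ref{clt}, since $u_*\sim\frac2\pi\Lambda^2$ in part (a).

To prove \eqref{goal1}, fix $J$ and take $J$ disjoint discs of radius $\delta=c\rho/\sqrt J$ inside $B_*$. By \eqref{A1}--\eqref{A2}, $u_t=u_*+O(\Lambda)$ on $B_*$, and in particular $x_0\notin B_*$. Apply Lemma~\ref{slt} to these discs with $s=t$. By \eqref{sup} with $\mu=\mu_*$, all $J$ functions $G$ satisfy $\max G\le A_*+O_\P(\Lambda)$. By Lemma~\ref{thr} and independence, with probability at least $1-(1-c)^J$ one of the discs has $T_B(C_0r/\delta)>h(\Lambda)-C_J\Lambda$. In view of \eqref{up}, the left side of \eqref{goal1} is at most $(1-c)^J$, and $J$ is arbitrary.

To prove \eqref{goal2}, cover $M$ by the cores of discs of radius $\rho$. For such a disc $B$ with center $x_B$, let $k=k_B:=1+d(x_B,x_*)/\rho$. We may arrange that at most $Cj^2$ discs have $k_B\le j$. Fix a large $K$, let $\kappa_B$ be the least power of two that is at least $Kk_B$, and put
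\[
s_B:=t-\kappa_B\rho^2,\qquad m_B:=\inf_Bu_{s_B}.
\]
Eventually $s_B\ge t/2$ for all $B$, because $\kappa_B\rho^2\le CK\rho\le CKt/\sqrt\Lambda$. By \eqref{A1} and \eqref{A3},
\[
\ln(m_B/u_*)\ge c\min\{k^2/\Lambda,\ k/\sqrt\Lambda\}-CKk/\Lambda.
\]
Hence, if $a$ is large in terms of $K$, then eventually
\begin{align}\label{margin}
g_B:=m_B-u_*+a\Lambda\ \ge\ c\Lambda(a+k^2)+ck^4\qquad\text{for all }B.
\end{align}

Apply Lemma~\ref{slt} to $B$ with $s=s_B$, and let $D_\kappa:=A_*-A_{t-\kappa\rho^2}(\mu_*)\ge0$. Then
\[
G(\theta)=A_*-D_{\kappa_B}+A_s(\mu_\theta-\mu_*)+\mathcal{E}(\theta)-\mathcal{E}'(\theta).
\]
The third term has mean at least $m_B-u_*-C\Lambda$. By \eqref{harnack}, $\E n_B(s)\le Cm_B/\Lambda\le C(\Lambda+g_B/\Lambda)$. Therefore, for large $a$, on the event $A_*\ge h(\Lambda)+a\Lambda$ we have
\begin{align}\label{lowerG}
\min G\ge h(\Lambda)+\tfrac34g_B-D_{\kappa_B}-\Xi_B,
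\end{align}
where
\[
\Xi_B:=\max_\theta\big|A_s(\mu_\theta-\mu_*)-\E A_s(\mu_\theta-\mu_*)\big|+\max_\theta|\mathcal{E}(\theta)|+C\,|n_B(s)-\E n_B(s)|.
\]

We bound the probabilities of four bad events. First, $\E D_\kappa\le C\kappa\Lambda$ by \eqref{A3}. By \eqref{margin} and Markov's inequality, the probability that $D_{\kappa_B}>g_B/4$ for some $B$ is at most
\[
\sum_{\kappa=1,2,4,\dots}\frac{C\kappa}{a+\kappa^2/K^2}\le\frac{CK}{\sqrt a}.
\]
Second, $n_B(s)$ is binomial, so \eqref{sup} and \eqref{harnack} give $\E\Xi_B^2\le C(m_B+u_*)\ln(1+k)$. Since $m_B\le u_*+g_B$, once $\Lambda\ge a$ we obtain
\[
\P(\Xi_B>g_B/4)\le C\ln(1+k)\Big(\frac{\Lambda^2}{g_B^2}+\frac1{g_B}\Big)\le\frac{C\ln(1+k)}{(a+k^2)^{3/2}}.
\]
Third, Lemma~\ref{thr} and \eqref{margin} give
\[
\P\big(T_B(r/(C_0\rho))>h(\Lambda)+g_B/4\big)\le C(a+k^2)^{-3/2}.
\]
Fourth, applying the first bound of \eqref{harnack} along a chain of $O(k)$ discs gives $\bar u_B(t)\le e^{Ck}u_*$. So the event of Lemma~\ref{late} with $\kappa=\kappa_B$ has probability at most $Ce^{Ck-cKk}$.

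If $A_*\ge h(\Lambda)+a\Lambda$ and none of these events occurs, then the core of $B$ is covered at time $t$, by \eqref{lowerG} and \eqref{down}. Summing over the discs, the upper limit in \eqref{goal2} is at most $CKa^{-1/2}\ln a+Ce^{-cK}$. Let $a\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{var}]
We use two classical facts. For $s\le1$, the parametrix construction \cite{Friedman} gives $p_s(x,y)=(2\pi s)^{-1}e^{-d^2/2s}+O(s^{-1/2}e^{-cd^2/s})$, with $d=d(x,y)$. As $s\to\infty$, $p_s(x,\cdot)$ converges exponentially fast to $p_\infty>0$, with all derivatives and uniformly in $x$. Consequently, uniformly in $x$, $y$ and $\tau>0$,
\begin{align}\label{green}
\int_0^\tau p_s(x,y)\,\dd s=\tau p_\infty(y)+\frac1\pi\ln_+\frac{\sqrt{\min\{\tau,1\}}}{d(x,y)}+O(1).
\end{align}
By independence and Kac's second moment formula,
\begin{align}\label{kac}
\Var A_s(\mu)\le2\int\mu(\dd x)\int_0^s\partial_{s'}u_{s'}(x)\Big[\int\mu(\dd y)\int_0^{s-s'}p_\tau(x,y)\,\dd\tau\Big]\dd s'.
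\end{align}
If $s\le1$, the bracket is $O(\|\mu\|)$ by \eqref{green}. If $s>1$, apply \eqref{kac} to $\mu-(\int p_\infty\,\dd\mu)\,\dd x$ instead, which does not change the variance. This cancels the term $\tau p_\infty$, so the bracket is again $O(\|\mu\|)$. The added measure is harmless, because $\int u_s\,\dd x=Ns$ and $u_s\ge cNs$ everywhere.

The second assertion needs proof only for $t\le1$. In \eqref{kac}, use $\ln_+(\sqrt\tau/d)\le\ln_+(t/d)+\ln_+(\sqrt\tau/t)$. By \eqref{A4},
\[
\int_0^t\partial_su_s(x)\ln_+\frac{\sqrt{t-s}}t\,\dd s=\int_{t^2}^t\frac{u_{t-\tau}(x)}{2\tau}\,\dd\tau\le Cu_t(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{slt}]
Start a searcher at $y$ in the annulus $\frac12<|y|<1$ and kill it on the outer circle. Let $\Pi(y,\theta)$ be the density of its hitting point on the inner circle, relative to the uniform probability measure $\dd\theta$. Let $e(\theta)$ be the total mass of the positive measure $-\frac12\partial_n\Pi(y,\theta)\,|\dd y|$ on the outer circle, where $\partial_n$ is the outward derivative. Let $\mu_\theta$ be this measure divided by $e(\theta)$. Define
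\[
F_\theta:=\Pi(\cdot,\theta)/e(\theta),\qquad\nu_B:=\int e(\theta)\,P_\theta\,\dd\theta,
\]
where $P_\theta$ is the law of the time-changed path from $\theta$ to the outer circle. By \eqref{beta}, $F_\theta(y)$ is smooth in $(y,\theta)$ for $\frac34\le|y|\le1$, with uniform bounds. It is bounded below on the middle circle, and $e\asymp1$.

A visit begun at $y$ produces an excursion whose sub-probability density with respect to $\nu_B$ is $\omega\mapsto F_{\omega(0)}(y)$. We add a cemetery point for visits with no excursion. We then use \cite[Proposition 4.1]{PT}, which states the following. Let $\eta$ be Poisson with intensity $\nu_B\otimes\dd v$, and let $f$ be a probability density. Let $\xi$ be the least number such that the graph of $\xi f$ contains a point $(\omega,v)$ of $\eta$. Then $\xi$ is standard exponential, $\omega$ has density $f$, the other points lowered by $\xi f$ form a copy of $\eta$, and these three objects are independent.

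Simulate the searchers one after another. At each visit begun by time $s$, choose the excursion by this rule from what is left of $\eta_B$. Sample the rest of the visit from its conditional law. For disjoint discs, use independent Poisson processes. This gives (i) with
\[
G(\theta)=\sum_j\xi_jF_\theta(y_j),
\]
where $y_j$ are the starting points of the visits and the $\xi_j$ are standard exponentials, independent of each other and of the searchers.

Extend $F_\theta$ by zero outside $B$. Then $\mathcal{A}F_\theta\,\dd x=\mu_\theta$ outside the inner circle. Local time on the outer circle grows only during waiting periods, and each waiting period starts where $F_\theta=0$. The It\^o--Tanaka formula, summed over these periods, gives
\[
\sum_jF_\theta(y_j)+\mathcal{E}'(\theta)=A_s(\mu_\theta)+\mathcal{M}(\theta).
\]
Here $\mathcal{E}'(\theta)$ is the sum of $F_\theta(X_n(s))$ over the searchers waiting at time $s$. The term $\mathcal{M}(\theta)$ is a stochastic integral of $\nabla F_\theta$, so its variance is at most $C\bar u_B(s)$. Taking expectations shows that the mean number of visits is at most $C\bar u_B(s)$. Hence
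\[
\mathcal{E}(\theta):=\mathcal{M}(\theta)+\sum_j(\xi_j-1)F_\theta(y_j)
\]
has second moment at most $C\bar u_B(s)$. The same holds for its $\theta$-derivative, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thr}]
Write $\eps=e^{-\Lambda}$ and $h=h(\Lambda)$. Steps 1 and 2 treat $a\le\Lambda$.

\emph{Step 1: no drift.} When $b=0$, the law of $T=T_B(\eps)$ does not depend on the disc or the surface. We may therefore study it with one Brownian motion on the unit sphere. The main theorem of \cite{BRZ} states that there $\sqrt{\sigma_1}-2\sqrt2\,(L-\frac14\ln L)$ is tight as $r\to0$. Equivalently,
\begin{align}\label{brz}
\sigma_1/(4\pi)=h(L)+O_\P(L).
\end{align}
For a disc of radius $\delta\ge e^{-C\Lambda}$ on the sphere and a time $s\asymp\Lambda^2$, Lemma~\ref{slt}, \eqref{green}, and \eqref{sup} with $\mu=0$ give
\begin{align}\label{sphere}
\E\max_\theta\big(G(\theta)-s/(4\pi)\big)^2\le C\Lambda^2\ln(1/\delta).
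\end{align}

For the upper tail, we may assume that $a$ is large. Take $J=\lceil a^{7/4}\rceil$ disjoint discs of radius $\delta\asymp J^{-1/2}$ that avoid $x_0$, and let $r=\eps\delta/C_0$. Then $L=\Lambda+O(\ln a)$. By \eqref{brz}, the sphere is covered with probability at least $3/4$ at a time $s$ with $s/(4\pi)=h+C\Lambda\ln a$. By \eqref{sphere}, all $J$ discs have $\max G\le h+a\Lambda$, except with probability $CJa^{-2}\ln a\le1/4$. Now \eqref{up} and independence give $\P(T\le h+a\Lambda)^J\ge1/2$. Hence
\begin{align}\label{tail}
\P(T>h+a\Lambda)\le Ca^{-7/4}.
\end{align}

For the second bound, cover the sphere by the cores of a fixed number $J$ of discs of a fixed radius $\delta$, and let $r=C_0\eps\delta$. By \eqref{brz}, there is a time $t'$ with $t'/(4\pi)=h-O(\Lambda)$ at which some core is uncovered with probability at least $1/2$. So one particular core is uncovered with probability at least $1/(2J)$. Apply Lemma~\ref{slt} to its disc with $s=t'-\Lambda$. With probability tending to one, every visit begun by time $s$ has ended by time $t'$. By \eqref{sphere}, $\min G\ge h-C\Lambda$ except with probability $1/(8J)$, if $C$ is large. Then \eqref{down} gives $\P(T>h-C\Lambda)\ge1/(4J)$.

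\emph{Step 2: drift.} The measures $\nu_B$ and $\nu$ differ at order $\delta$, which is too much for a direct comparison. We show that this difference disappears when the direction of time is forgotten. Let $\Pi^0$, $e^0$, $\mu^0_\theta$ denote the Brownian versions of the objects in the previous proof, and put $\bar y(\theta):=\int y\,\mu^0_\theta(\dd y)$.

By \eqref{beta}, conjugation by $\exp(\beta_0\cdot y)$ turns the generator into $\frac12\Delta$ plus lower order terms with $O(\delta^2)$ coefficients. By the resolvent identity and Schauder estimates, such terms change the Poisson kernel by $O(\delta^2)$ away from its pole. Thus
\[
\Pi(y,\theta)=\exp(\beta_0\cdot(\theta-y))\,\Pi^0(y,\theta)+O(\delta^2)
\]
in $C^1$ on $\frac34\le|y|\le1$. Since $\Pi^0$ vanishes on the outer circle, it follows that
\[
e(\theta)/e^0=1+\beta_0\cdot(\theta-\bar y(\theta))+O(\delta^2).
\]
Let $S$ be the duration of an excursion $\omega$. It has exponential tails, so the Girsanov density of $P_\theta$ is $1+\beta_0\cdot(\omega(S)-\omega(0))+O(\delta^2)$, with the error measured in $L^p$ for any fixed $p$. Multiplying,
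\[
\frac{\dd\nu_B}{\dd\nu}(\omega)=1+\beta_0\cdot\big(\omega(S)-\bar y(\omega(0))\big)+O(\delta^2)\quad\text{in }L^7(\nu).
\]

Let $S'$ be the last time that $\omega$ is on the inner circle. By the last exit decomposition and the symmetry of the boundary Poisson kernel of the annulus, under $\nu$ the conditional law of $\omega(S)$ given $\omega|_{[0,S']}$ is $\mu^0_{\omega(S')}$. So the density on the paths $\omega|_{[0,S']}$ is
\[
1+\beta_0\cdot\big(\bar y(\omega(S'))-\bar y(\omega(0))\big)+O(\delta^2).
\]
The middle term changes sign under time reversal. Under $\nu$, the path $\omega|_{[0,S']}$ is invariant under time reversal. Indeed, up to a constant it is the Brownian excursion measure of the unit disc, cut at the first and last hits of the inner circle, and that measure is reversible \cite[Chapter 5]{Lawler}. Hence the images of $\nu_B$ and $\nu$ under $\omega\mapsto\omega([0,S'])$ have relative density $1+f$ with $\|f\|_{L^7}\le C\delta^2$.

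The event $\{T_B>v\}$ depends only on the Poisson process of these sets with height at most $v$. For $v\le2\Lambda^2$ and $p\in\{2,7\}$, its likelihood ratio $Z$ with respect to the Brownian case satisfies
\[
\E Z^p=\exp\Big(v\int\big((1+f)^p-1-pf\big)\,\dd\nu\Big)\le\exp(C\Lambda^2\delta^4)\le\exp(Cc_0^2).
\]
With $p=7$, H\"older's inequality turns \eqref{tail} into $\P(T_B>h+a\Lambda)\le Ca^{-3/2}$. With $p=2$, the two processes are as close as we like in total variation when $c_0$ is small, which preserves the second bound.

\emph{Step 3: $a>\Lambda$.} Disjoint ranges of heights are independent, so $\P(T_B>jv)\le\P(T_B>v)^j$. Take $v=h+\Lambda^2$ and $j=\max\{1,\lfloor a/(2\Lambda)\rfloor\}$. This gives $\P(T_B>h+a\Lambda)\le(C\Lambda^{-3/2})^j\le Ca^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{late}]
Fix $x$ in the core. From a point $y\in B$, a searcher detects $x$ before leaving $B$ with probability at most $C(1+\ln_+(1/|y-x|))/\Lambda$. It stays in $B$ for a time $\tau\rho^2$ with probability at most $Ce^{-c\tau}$. We claim that for $\tau\ge1$,
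\begin{align}\label{long}
\P(\text{a visit lasts longer than $\tau\rho^2$ and detects $x$})\le Ce^{-c\tau}/\Lambda,
\end{align}
whatever its starting point on the middle circle. If detection occurs before time $\tau\rho^2/2$, use the strong Markov property at the detection. Otherwise, use the Markov property at time $\tau\rho^2/2$ and the Cauchy--Schwarz inequality, noting that the position then has a bounded density in unit disc coordinates.

Put $s=t-\kappa\rho^2$. Call a visit \emph{late} if it begins by time $s$ and ends after time $t$. Let $U$ be the part of the core left undetected by the visits that begin by time $s$ and are not late. On the event in the lemma, $U$ is nonempty. Choose a point $x\in U$ by a fixed measurable rule. Some late visit must then detect $x$.

A late visit is the last visit that its searcher begins by time $s$. So, on the event that a given visit is late, $x$ is determined by the other searchers and by the past of that visit. By \eqref{long}, the probability in the lemma is therefore at most
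\[
\frac C\Lambda\,\E\sum_{j:\,s_j\le s}e^{-c(t-s_j)/\rho^2}\le\frac C{\Lambda\rho^2}\int_0^{s+\rho^2}e^{-c(t-s')/\rho^2}\,\E n_B(s')\,\dd s',
\]
where $s_j$ are the starting times of the visits. Here we used that each visit lasts at least $\rho^2$ with probability at least $c$. By \eqref{harnack}, the range $s'\ge t/2$ contributes at most $C\bar u_B(t)\Lambda^{-2}e^{-c\kappa}$. The range $s'\le t/2$ contributes at most $C\bar u_B(t)\Lambda^{-1}e^{-ct/\rho^2}$. This obeys the same bound, because $t/\rho^2\ge\max\{c\Lambda,2\kappa\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{clt}]
The mean follows from \eqref{A1}--\eqref{A2}. Work in the undilated chart centered at $x_*$. Let $\rho_1>\rho$ be a small constant multiple of $\ell$, and let $\mu_1$ be the uniform probability measure on $|y|=\rho_1$. Define
\[
g(y):=\frac1\pi\ln_+\frac{\rho_1}{\max\{|y|,\rho\}}.
\]
Then $g(x_0)=0$ and $\mathcal{A}g\,\dd x=\mu_1-\mu_*+\mu'$, where $\mu'$ is supported in $|y|\le\rho_1$ and has density $O(1/|y|)$. The It\^o--Tanaka formula gives
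\[
A_*=A_t(\mu_1+\mu')-\sum_ng(X_n(t))+\mathcal{M}_t,
\]
where $\mathcal{M}$ is a continuous martingale with $\langle\mathcal{M}\rangle_t=A_t(|\nabla g|^2\dd x)$.

The first term has variance at most $Cu_*$, by the second part of Lemma~\ref{var}. The second has variance at most $\int g^2\,\partial_tu_t\,\dd x\le Cu_*\ell^2/\lambda^2\le Cu_*$, by \eqref{A3}. Next, by \eqref{A1}--\eqref{A2} and $\ell/\rho\le C\sqrt\Lambda$,
\[
\E\langle\mathcal{M}\rangle_t=\int_{\rho<|y|<\rho_1}\frac{u_t(y)}{\pi^2|y|^2}\,\dd y=\frac2\pi u_*\big(\ln(\ell/\rho)+O(1)\big).
\]
This proves the variance bound. Finally, Lemma~\ref{var} gives $\Var\langle\mathcal{M}\rangle_t\le Cu_*\ln^3(\ell/\rho)$, so $\langle\mathcal{M}\rangle_t/\E\langle\mathcal{M}\rangle_t\to1$ in probability. Writing $\mathcal{M}$ as a time-changed Brownian motion proves the central limit theorem.
\end{proof}

\section{Examples}\label{examples}

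We now apply Theorem~\ref{main}. In sections~\ref{extorus} and \ref{exsurface}, we fix $z\in\mathbb{R}$ and define $t$ by
\begin{align}\label{deft}
\pi Nw(t)=2L_N^2-L_N\ln L_N-2L_N\ln R+zL_N\sqrt{2\ln R}.
\end{align}
We let $x_*$ minimize $u_t$, so that $u_*=Nw(t)$, and we take $\rho=e^{L_N-L}/\sqrt R$. Then $\Lambda=L_N-\frac12\ln R$ and
\[
\pi h(\Lambda)=2L_N^2-L_N\ln L_N-2L_N\ln R+O(L_N).
\]
In each example, $\ell\asymp e^{L_N-L}$, so $\ln(\ell/\rho)=\frac12\ln R+O(1)$. Since $w$ is strictly increasing, \eqref{main0} follows from Theorem~\ref{main}(a) once the assumptions are checked.

\subsection{Pure diffusion on the torus}\label{extorus}

\begin{corollary}\label{cortorus}
Let $M=\mathbb{R}^2/\mathbb{Z}^2$ and $b=0$. If $r\to0$, $N/L\to\infty$ and $r\ln N\to0$, then \eqref{main0} holds.
\end{corollary}

\begin{proof}
The hypotheses imply that $R\to\infty$. Let $x_*=x_0+(\frac12,\frac12)$. For $y\in[-\frac12,\frac12]^2$, we have $p_s(x_0,x_*+y)=q_s(y_1)q_s(y_2)$, where $q_s$ is a theta function. Jacobi's triple product gives
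\begin{align}\label{jacobi}
\frac{q_s(y_i)}{q_s(0)}=\prod_{n\ge1}\Big(1+\frac{\sin^2(\pi y_i)}{\sinh^2((2n-1)\pi^2s)}\Big).
\end{align}
This ratio is at least $1$ and decreases in $s$. In particular, $x_*$ minimizes $u_t$. We also use the standard bounds
\begin{align}\label{gauss}
p_s(x_0,x)\asymp s^{-1}e^{-d(x_0,x)^2/2s}\quad(s\le1),\qquad p_s\asymp1\quad(s\ge1).
\end{align}
They give $w(t)\asymp te^{-1/4t}$ for $t\le1$ and $w(t)\asymp t$ for $t\ge1$.

If $N\le L^2$, then \eqref{deft} gives $t\asymp L^2/N$, and $\lambda\asymp\sqrt t$. If $N\ge L^2$, then $R=L_N$, and \eqref{deft} gives $1/t\asymp\ln(e+N/L_N^2)\asymp\ln(e+N/L^2)$, so $\lambda\asymp t$. In both cases $\lambda\asymp\min\{t,\sqrt t\}$, and \eqref{A0} holds.

For $s\le1$, the logarithm of \eqref{jacobi} is at least $c\min\{y_i^2/s^2,|y_i|/s\}$. To see this, keep the first factor if $|y_i|\le s$, and keep the factors with $n\le|y_i|/s$ otherwise. For $t\le1$, monotonicity in $s$ now gives \eqref{A1}. For $t\ge1$, the range $\frac12\le s\le1$ gives $u_t(x_*+y)-u_*\ge cN|y|^2$, which is again \eqref{A1}.

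By the product formula for $\cosh$, the ratio \eqref{jacobi} is at most $\cosh(y_i/2s)$. For $s\ge1$ it is also at most $1+Cy_i^2e^{-2\pi^2s}$. Hence, for $|y|\le\ell/8$,
\[
u_t(x_*+y)-u_*\le CN|y|^2\Big(\int_0^\ell s^{-3}e^{\ell/8s}e^{-1/4s}\,\dd s+\mathbf{1}_{t>1}\Big)\le Cu_*|y|^2/\lambda^2.
\]
This is \eqref{A2}.

For $s\le1$, \eqref{gauss} gives $p_{s'}(x_0,x)\ge cp_s(x_0,x)$ when $s-s^2/2\le s'\le s$, so $\partial_s\ln u_s\le C/s^2$. For $s\ge1$ we have $\partial_s\ln u_s\le C/s$. This proves \eqref{A3}. Finally, \eqref{A4} follows from $u_s(x)\asymp Ns\,e^{-d(x_0,x)^2/2s}$, which holds for $s\le1$ and $d(x_0,x)\ge\frac12$.
\end{proof}

Let $t_N$ solve \eqref{deft} with $z=0$. Near $t_N$ we have $w/w'\asymp\lambda^2$ and $|w''/w'|\le C/\lambda^2$, so $w$ is asymptotically linear on the scale of the fluctuations. Corollary~\ref{cortorus} can thus be written as
\[
\frac{\sigma_N-t_N}{s_N}\Rightarrow\zeta,\qquad s_N:=\frac{L_N\sqrt{2\ln R}}{\pi N\,p_{t_N}(x_0,x_*)}.
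\]
For $N\gg L^2$, the asymptotics $w(t)\sim\frac8\pi te^{-1/4t}$ and $w'/w\sim1/(4t^2)$ give
\[
t_N\sim\frac1{4\ln(N/L_N^2)},\qquad s_N\sim\frac{\sqrt{2\ln L_N}}{8L_N\ln^2(N/L_N^2)}.
\]
For large $t$, the lattice sum $\sum_{n\in\mathbb{Z}^2\setminus\{0\}}(-1)^{n_1+n_2}|n|^{-2}=-\pi\ln2$ gives $w(t)=t-\frac{\ln2}{2\pi}+O(e^{-ct})$. This yields \eqref{explicit}.

\subsection{Diffusion with drift on a surface}\label{exsurface}

Let $M$ and $b$ be arbitrary, and put $\Gamma(x):=\int_0^\infty(p_s(x_0,x)-p_\infty(x))\,\dd s$. Say that a function has a \emph{simple minimum} if it attains its minimum at a single point, this point is not $x_0$, and the Hessian there is positive definite.

\begin{corollary}\label{corsurface}
Let $r\to0$. Then \eqref{main0} holds, with $L_N$ replaced by $L$ and with the value of $R$ indicated, in each of the following cases.
\begin{itemize}
\item[(i)] $N/L^2\to0$ and $p_\infty$ has a simple minimum. Here $R=L$.
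\item[(ii)] $b=0$, $L\ll N\ll L^2$, and $\Gamma$ has a simple minimum. Here $R=N/L$.
\item[(iii)] $N/L^2\to\gamma\in(0,\infty)$, and $\int_0^{t_\gamma}p_s(x_0,\cdot)\,\dd s$ has a simple minimum, where $\pi\gamma w(t_\gamma)=2$. Here $R=L$.
\end{itemize}
\end{corollary}

\begin{proof}
In all cases $t\asymp L^2/N$ is bounded below, so \eqref{A4} is trivial. Also $\partial_s\ln u_s\le C/t$ for $t/2\le s\le t$. We have $\lambda\asymp1$ in (i) and (iii), and $\lambda\asymp\sqrt t$ in (ii), which gives \eqref{A0} and \eqref{A3}.

In the three cases respectively, $u_t/(Nt)$, $u_t/N-t/|M|$ and $u_t/N$ converge to the stated function, in $C^2$ on compact sets avoiding $x_0$. By \eqref{green}, they stay above its minimum by a fixed amount near $x_0$. Hence $u_t(x)-u_*\ge cu_*\,d(x,x_*)^2/\lambda^2$ for all $x$, with a matching upper bound near $x_*$. This gives \eqref{A1} and \eqref{A2}.
\end{proof}

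In case (i), $w(t)=p_*t+O(1)$, which gives \eqref{main0drift} when $N=O(L)$. For example, if $b=-\nabla U$, then $p_\infty\propto e^{-2U}$. So \eqref{main0drift} holds whenever the potential $U$ has a single nondegenerate maximum away from $x_0$, however small its amplitude.

\subsection{Few searchers}

\begin{corollary}\label{corfew}
Let $M$ be any closed surface and let $b=0$. If $r\to0$ and $1\le N=O(L)$, then
\[
\pi N\sigma_N/|M|=2L^2-L\ln L+O_\P(L).
\]
\end{corollary}

\begin{proof}
Fix any $x_*\ne x_0$ and let $\rho$ be a small constant. Suppose $Nt\asymp L^2$, so that $t\ge cL$ and $\lambda^2\asymp L$. By \eqref{green}, $u_t\ge Nt/|M|-CL$ everywhere, and $u_t\le Nt/|M|+CL$ near $x_*$. Also $\partial_s\ln u_s\le C/t$ for $t/2\le s\le t$. Thus \eqref{A0}--\eqref{A4} hold. Apply Theorem~\ref{main}(b) with $Nt/|M|=h(L)\pm aL$, where $a\to\infty$ arbitrarily slowly.
\end{proof}

\subsection{Fixed detection radius}

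The condition $r\ln N\to0$ in Corollary~\ref{cortorus} cannot be dropped. In the regime of \cite{KL}, the last points are covered by a bounded number of searchers, and the limit is different. Let $K_1$ denote the modified Bessel function.

\begin{proposition}\label{fixed}
Let $M=\mathbb{R}^2/\mathbb{Z}^2$ and $b=0$, and fix $0<r<l:=1/\sqrt2$. If $N\to\infty$ and
\[
N\sqrt{r/l}\ \operatorname{erfc}\big((l-r)/\sqrt{2t}\big)\to\Theta\in(0,\infty),
\]
then $\P(\sigma_N>t)\to\big(2\Theta K_1(2\Theta)\big)^2$.
\end{proposition}

\begin{proof}
Note that $t\sim(l-r)^2/(2\ln N)$. Lift the paths to the plane, starting at the origin. The nearest lifts of $x_*=x_0+(\frac12,\frac12)$ are $le_1,\dots,le_4$, where $e_1,e_2$ are orthonormal, $e_3=-e_1$ and $e_4=-e_2$. Let $D_j$ be the least distance to $le_j$ attained by any searcher up to time $t$.

The distance of one searcher to $le_j$ is a Bessel process $Q$. Until it hits a level $r'<l$, its law has density $\sqrt{Q/l}\,\exp(\int\dd s/(8Q^2))$ with respect to linear Brownian motion. So it hits $r'$ by time $t$ with probability asymptotic to $\sqrt{r'/l}\,\operatorname{erfc}((l-r')/\sqrt{2t})$. For $r'=r+vt/(l-r)$, this is asymptotic to $\Theta e^v/N$. By Schilder's theorem, one searcher does this for two different $j$ with probability $o(1/N)$. Hence the variables
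\[
E_j:=\Theta\exp\big((l-r)(D_j-r)/t\big)
\]
converge jointly to independent standard exponentials.

With probability tending to one, all paths stay within distance $l-r+o(1)$ of the origin. They can therefore come within $r+o(1)$ of a lift of $x_*$ only near the points $(l-r)e_j$. So, for any $\eps>0$ and all small enough $y$, the distance from $x_*+y$ to the paths is $\min_j(D_j+y\cdot e_j)$, up to an error of $\eps|y|$. Points at a fixed positive distance from $x_*$ are all covered with probability tending to one, because by the main theorem of \cite{KL} their cover time is smaller than $t$ by a constant factor. Since $\min_jy\cdot e_j\le-|y|/\sqrt2$, only points with $y=O_\P(t)$ can be uncovered.

Thus, up to an event of vanishing probability, $\sigma_N>t$ if and only if $D_1+D_3>2r$ and $D_2+D_4>2r$. These conditions say that $E_1E_3>\Theta^2$ and $E_2E_4>\Theta^2$. Each has limiting probability $\int_0^\infty e^{-x-\Theta^2/x}\,\dd x=2\Theta K_1(2\Theta)$.
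\end{proof}

This law is the minimum of two independent copies of the law found for the ring by Majumdar, Sabhapandit and Schehr \cite{MSS}.

\section{Discussion}\label{disc}

In this paper, we determined the limiting distribution of the cover time for diffusive search in two dimensions. On the square torus there are three regimes. For $N=O(\ln(1/r))$, the rescaled time $N\sigma_N$ has the centering and the fluctuation scale of a single searcher. For $\ln(1/r)\ll N$ with $r\ln N\to0$, the cover time is Gaussian. For fixed $r$ and $N\to\infty$, it follows the law in Proposition~\ref{fixed}. The crossover between $1/N$ and $1/\ln N$ decay that Kim and Lawley \cite{KL} asked about lies inside the Gaussian regime, and the single formula \eqref{main0} describes both of its sides.

Our results have several limitations. They concern convergence in distribution, and we have not proved convergence of moments. In the setting of Corollary~\ref{corfew} we obtain only tightness, whereas a limit law is known for one searcher on the flat torus \cite{DRZ}. Theorem~\ref{main} allows $t\to0$ on any surface, but we verified its assumptions in that regime only on the square torus. Elsewhere this requires short-time heat kernel estimates at the cut locus. Finally, the variance in our limit theorems exceeds the square of the tight error by a factor of order at most $\ln\ln(1/r)$, so convergence will be slow in simulations.

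Several questions remain. If the occupation density has finitely many minima related by symmetry, we expect the maximum of independent Gaussians. A curve of minima should produce a different law. In dimensions $d\ge3$, the noise from large scales is negligible, and we expect a Gumbel law whenever $r\ln N\to0$. It would also be interesting to find the laws at the two boundaries $N\asymp\ln(1/r)$ and $r\ln N\asymp1$, and to treat subdiffusive searchers, whose random clocks add a further source of fluctuations.

\end{document}
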